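# A short proof of the classification of invariant subalgebras of $L(\mathbb Z^n\rtimes SL_n(\mathbb Z))$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang–Liu ($n=2$) and Jiang–Li (all $n\ge2$) classified the von Neumann subalgebras of $L(\mathbb Z^n\rtimes SL_n(\mathbb Z))$ that are invariant under conjugation by the group. We give a short, self-contained proof using only Fourier series and basic properties of conditional expectations. It includes an elementary classification of the measurable factors of $SL_n(\mathbb Z)\curvearrowright\mathbb T^n$. It also applies unchanged to $GL_n(\mathbb Z)$ and $Sp_{2m}(\mathbb Z)$.

## 1. Introduction

Fix $n\ge 2$ and put
$$V=\mathbb Z^n,\qquad \Gamma=SL_n(\mathbb Z),\qquad G=V\rtimes\Gamma,\qquad M=L(G),\qquad A=L(V)\cong L^\infty(\mathbb T^n).$$
Let $\tau$ be the canonical trace on $M$. We identify elements of $G$ with their canonical unitaries. Since $V$ is written additively, we write $u_v$ for the unitary of $v\in V$.

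A *subalgebra* always means a unital von Neumann subalgebra. A subalgebra $P\subseteq M$ is *invariant* if $gPg^{-1}=P$ for all $g\in G$. For $d\ge1$, let
$$A_d=\{x\in L(dV):\ \tau(xu_v)=\tau(xu_{-v})\text{ for all }v\in dV\}.$$

**Theorem** ([JLi, Theorem 1.1]). *A subalgebra $P\subseteq M$ is invariant if and only if $P=L(H)$ for a normal subgroup $H$ of $G$, or $P=A_d$ for some $d\ge1$.*

### Previous proofs

Jiang and Liu [JLiu] proved the case $n=2$, using a deformation/rigidity theorem of Chifan, Das and Sun [CDS, Theorem 5.1]. Jiang and Li [JLi] proved the general case, and theirs is the only earlier proof for all $n$ that I know of. It uses:

1. Witte's classification of the measurable factors of $\Gamma\curvearrowright\mathbb T^n$ [W, Example 5.9], which rests on Ratner's measure classification (for $n=2$ see also Park [P]);
2. the theorem of Amrutam, Hartman and Oppelmayer on amenable invariant subalgebras [AHO, Theorem A];
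3. Burger's classification of the $\Gamma$-invariant measures on $\mathbb T^n$ [Bu, Proposition 9];
4. the tensor splitting for invariant subfactors from [CDS, Theorem 3.1];
5. Margulis's normal subgroup theorem, to identify the amenable radical of $G$.

The proof in [JLiu] also uses items 1 and 2. For even $n$, both proofs need in addition a case analysis of several pages inside $L(V\rtimes\{\pm I\})$.

### What is new

The proof below uses none of these results and avoids that case analysis. There are three simplifications.

* One quadratic identity between Fourier coefficients, equation (2), determines $P\cap A$. This replaces item 1.
* We apply this information to the relative commutant $P'\cap M$, where [JLi] studies the centre of $P$. Either $P'\cap M=\mathbb C$, which gives $P=L(H)$ at once, or $P'\cap M$ contains some $A_d$, which confines $P$ to $L(V\rtimes\{\pm I\})$. This replaces items 2–5.
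* Let $E$ be the expectation onto $P$ and let $s=-I$. In the last case, $E(u_vs)(u_vs)^{-1}$ depends only on $v$ modulo $2$, which forces it to be a scalar. This replaces the case analysis.

The other ingredients are known. Restricting Fourier supports by centralizers, and comparing coefficients in $E(g)E(h)=E(gE(h))$, are techniques from [AJ, JLiu]. Fact (E2) below, and its use to play $P$ against its commutant, appear in the proof of [CDS, Theorem 3.1]. Fact (E3) is [DJ, Proposition 2.6]. Lemma 2 is a form of a vanishing trick for characters ([Be], [DJ, Lemma 2.7]), also used in [JLi, Proposition 3.1]. Lemma 3 follows an argument of Hanfeng Li recorded in [JX, Lemma 4.2]. All of these are proved below where they are needed, so the citations are for credit only.

## 2. Standard facts

We need three facts about the group.

**(G1)** *Nonzero vectors of $V$ whose coordinates have the same greatest common divisor lie in the same $\Gamma$-orbit.*

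This is Euclid's algorithm.

**(G2)** *If $v,w\in V$ are linearly independent, then $w$ has infinite orbit under the stabilizer of $v$ in $\Gamma$. In particular, every nonzero vector has infinite $\Gamma$-orbit.*

Choose a homomorphism $f\colon V\to\mathbb Z$ with $f(v)=0\ne f(w)$. The transvections $x\mapsto x+kf(x)v$, $k\in\mathbb Z$, lie in $\Gamma$, fix $v$, and send $w$ to distinct vectors.

**(G3)** *Each $g\in G\setminus V$ has infinitely many $V$-conjugates, and they all lie in $Vg$.*

If $\gamma\neq I$ is the image of $g$ in $\Gamma$, then $u_wgu_w^{-1}=u_{w-\gamma w}\,g$, and $(I-\gamma)V$ is infinite.

We view $M$ inside $\ell^2(G)$ by taking Fourier coefficients, so that $\langle x,y\rangle=\tau(y^*x)$. If $x\in M$ commutes with a subgroup $K\le G$, its coefficients are constant on $K$-conjugacy classes. Being square-summable, they vanish on the infinite classes. In particular, (G3) gives $A'\cap M=A$.

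Now let $P$ be an invariant subalgebra and let $E\colon M\to P$ be the trace-preserving conditional expectation. The map $E$ is $P$-bimodular and extends to the orthogonal projection of $\ell^2(G)$ onto the closure of $P$. Since $P$ is invariant, $E$ is *equivariant*: $E(gxg^{-1})=gE(x)g^{-1}$ for $g\in G$ and $x\in M$.

**(E1)** *$E(A)=P\cap A$.*

For $a\in A$, equivariance gives $E(a)\in A'\cap M=A$. The reverse inclusion is clear.

**(E2)** *$g^{-1}E(g)\in P'\cap M$ for every $g\in G$.*

For $x\in P$ we have $gxg^{-1}\in P$, so $E(g)x=E(gx)=E\big((gxg^{-1})g\big)=gxg^{-1}E(g)$.

**(E3)** *If $E(g)\in\mathbb Cg$ for every $g\in G$, then $P=L(H)$ for the normal subgroup $H=G\cap P$.*

In this case $E(g)=g$ for $g\in H$ and $E(g)=0$ for $g\notin H$. So $E$ is the projection onto $\ell^2(H)$.

## 3. Three lemmas

**Lemma 1.** *If $P$ is an invariant subalgebra, then $P\cap A$ equals $\mathbb C$, $L(dV)$ or $A_d$ for some $d\ge1$.*

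*Proof.* Let $0\ne v\in V$. The element $E(u_v)$ lies in $A$, has trace zero, and commutes with the stabilizer of $v$ in $\Gamma$. By (G2), it is supported on the nonzero rational multiples of $v$:
$$E(u_v)=\sum_{r\in\mathbb Q^\times}c_r(v)\,u_{rv}.\tag{1}$$
Here $c_r(v)=0$, and the term is omitted, when $rv\notin V$. Note that $c_1(v)=\langle E(u_v),u_v\rangle=\|E(u_v)\|_2^2$.

Let $v,w\in V$ be linearly independent. Bimodularity and $\ell^2$-continuity of $E$ give
$$E(u_v)E(u_w)=E\big(u_vE(u_w)\big)=\sum_{q\in\mathbb Q^\times}c_q(w)\,E(u_{v+qw}).$$
Compare the coefficients at $r(v+w)$, where $r\in\mathbb Q^\times$. On the left, $pv+qw=r(v+w)$ forces $p=q=r$. On the right, $E(u_{v+qw})$ is supported on the line $\mathbb Q(v+qw)$, which contains $r(v+w)$ only if $q=1$. Hence
$$c_r(v)\,c_r(w)=c_r(v+w)\,c_1(w).\tag{2}$$
(If $r(v+w)\notin V$, both sides are zero.)

If $E(u_v)=0$ for all $v\neq0$, then $P\cap A=\mathbb C$. Assume otherwise. By (G1) and equivariance, $c_r(v)$ depends only on $r$ and on the greatest common divisor $k$ of the coordinates of $v$. Denote it by $c_r[k]$, and let $d\geq 1$ be least with $c_1[d]\ne0$. For $1\le k<d$ we then have $E(u_{ke_1})=0$, so $c_r[k]=0$ for all $r$.

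Taking $v=ke_1-de_2$ and $w=de_2$ in (2) gives
$$c_r[\gcd(k,d)]\;c_r[d]=c_r[k]\;c_1[d]\qquad(k\ge1).\tag{3}$$
If $d\nmid k$, the left side of (3) is zero. Therefore
$$E(u_v)=0\qquad\text{for }v\notin dV.\tag{4}$$
If $d\mid k$, the left side is $c_r[d]^2$, which does not depend on $k$. So $c_r(v)$ has a single value $\alpha_r$ for all $v\in dV\setminus\{0\}$, and $\alpha_r^2=\alpha_r\alpha_1$. Thus $\alpha_r\in\{0,\alpha_1\}$, where $\alpha_1\neq0$.

Suppose $\alpha_r\ne0$, and take $v=de_1$. Then $rv\in V$, and self-adjointness of $E$ gives
$$c_{1/r}(rv)=\langle E(u_{rv}),u_v\rangle=\overline{c_r(v)}\ne0 .$$
By (4), $rv\in dV$. Hence $r\in\mathbb Z$ and $\alpha_{1/r}\ne0$. The same argument applied to $1/r$ gives $1/r\in\mathbb Z$, so $r=\pm1$.

Consequently, either $E(u_v)=\alpha_1u_v$ for all $v\in dV\setminus\{0\}$, or $E(u_v)=\alpha_1(u_v+u_{-v})$ for all such $v$. Together with (4) and $E(1)=1$, this shows that $E(\ell^2(V))$ is either $\ell^2(dV)$ or its subspace of even functions. Accordingly, $P\cap A$ is $L(dV)$ or $A_d$. ∎

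**Lemma 2.** *If $P$ is an invariant subalgebra and $P\cap A=\mathbb C$, then $P=\mathbb C$.*

*Proof.* By (E1), $E(u_v)=\tau(u_v)=0$ for $v\ne0$. It remains to show that $E(g)=0$ for $g\in G\setminus V$.

By (G3), choose distinct $V$-conjugates $g_1,g_2,\dots$ of $g$, and put $z_i=g_i^{-1}E(g_i)$. Then $\|z_i\|_2\le1$ and $\tau(z_i)=\|E(g_i)\|_2^2=\|E(g)\|_2^2$. For $i\ne j$, the element $g_jg_i^{-1}$ is a nontrivial element of $V$, so
$$\langle z_i,z_j\rangle=\tau\big(E(g_j)^*\,g_jg_i^{-1}\,E(g_i)\big)=\tau\big(E(g_j)^*\,E(g_jg_i^{-1})\,E(g_i)\big)=0 .$$
Hence, for every $N\ge 1$,
$$N\,\|E(g)\|_2^2=\tau(z_1+\dots+z_N)\le\|z_1+\dots+z_N\|_2\le\sqrt N .$$
Thus $E(g)=0$. ∎

**Lemma 3.** *Let $R=V\rtimes(\Gamma\cap\{\pm I\})$. Then $A_d'\cap M\subseteq L(R)$ for every $d\ge1$.*

*Proof.* Write $x\in A_d'\cap M$ as $x=\sum_{\gamma\in\Gamma}a_\gamma\gamma$ with $a_\gamma\in A$. For $v\in dV$, the element $x$ commutes with $b_v=u_v+u_{-v}\in A_d$. So $a_\gamma(b_{\gamma v}-b_v)=0$ for every $\gamma$.

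If $\gamma\ne\pm I$, there is $v\in dV$ with $\gamma v\ne\pm v$, because a group is never the union of two proper subgroups. Then $b_{\gamma v}-b_v$ is a nonzero trigonometric polynomial on $\mathbb T^n$, so it is nonzero almost everywhere. Hence $a_\gamma=0$. ∎

## 4. Proof of the theorem

The algebras $L(H)$ with $H$ normal are invariant. The algebra $A_d$ is the fixed-point algebra of the automorphism $u_v\mapsto u_{-v}$ of $L(dV)$. This automorphism commutes with conjugation by $G$, so $A_d$ is invariant too.

Conversely, let $P$ be invariant, with expectation $E$. Then $Q=P'\cap M$ is also invariant.

If $Q=\mathbb C$, then (E2) and (E3) give $P=L(H)$ with $H$ normal.

Suppose $Q\ne\mathbb C$. Lemmas 2 and 1, applied to $Q$, show that $Q\supseteq A_d$ for some $d\ge1$. By Lemma 3,
$$P\subseteq A_d'\cap M\subseteq L(R).$$
In particular, $E(g)=0$ for $g\notin R$. If $P\subseteq A$, Lemma 1 finishes the proof.

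So assume $P\not\subseteq A$. Then $s=-I$ belongs to $\Gamma$, and $P\subseteq L(R)=A+As$. We verify the hypothesis of (E3).

For $v\in V$ and $a\in A$, (E1) gives $\langle E(u_vs),a\rangle=\langle u_vs,E(a)\rangle=0$. Hence $E(u_vs)\in As$, and we can write
$$E(u_vs)=y_v\,u_vs\qquad\text{with }y_v\in A .$$
Conjugating this equation by $u_w$ for $w\in V$, and by $\gamma\in\Gamma$, gives
$$y_{v+2w}=y_v,\qquad y_{\gamma v}=\gamma y_v\gamma^{-1}.$$
So $y_v$ commutes with the finite-index subgroup $\{\gamma\in\Gamma:\gamma\equiv I \bmod 2\}$. By (G2), every orbit of this subgroup on $V\setminus\{0\}$ is infinite. Hence each $y_v$ is a scalar.

Some $y_w$ is nonzero, since otherwise $E(G)\subseteq A$ and thus $P\subseteq A$. For such a $w$, the unitary $t=u_ws$ lies in $P$. Therefore
$$E(u_v)=E(u_vt)\,t^{-1}=y_{v+w}\,u_v\qquad\text{for all }v\in V .$$
We have shown that $E(g)\in\mathbb Cg$ for $g$ in each of $G\setminus R$, $Vs$ and $V$. By (E3), $P=L(H)$ with $H$ normal. ∎

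## 5. Two by-products

**Factors of the torus.** Every $\Gamma$-invariant subalgebra of $A$ is $G$-invariant. Lemma 1 therefore recovers, without Ratner's theorem, the classification of the measurable factors of $SL_n(\mathbb Z)\curvearrowright(\mathbb T^n,\mathrm{Haar})$. They correspond to the algebras $\mathbb C$, $L(dV)$ and $A_d$.

**Other acting groups.** Fact (G3) holds for every subgroup of $GL_n(\mathbb Z)$, and the only other properties of $\Gamma$ that we used are (G1) and (G2). So the theorem holds, with the same statement and proof, for $\mathbb Z^n\rtimes\Gamma$ whenever $n\ge2$ and $\Gamma\le GL_n(\mathbb Z)$ satisfies (G1) and (G2).

This includes $GL_n(\mathbb Z)$. It also includes $Sp_{2m}(\mathbb Z)$ acting on $\mathbb Z^{2m}$ with its standard symplectic form $\omega$. Here (G1) holds because every primitive vector belongs to a symplectic basis. For (G2), choose $a\in\mathbb Z^{2m}$ with $\omega(a,v)=0\ne\omega(a,w)$, and use the symplectic transvections $x\mapsto x+k\,\omega(a,x)\,a$, $k\in\mathbb Z$.
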